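\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\renewcommand{\o}{{\mathcal O}}
\renewcommand{\a}{{\mathbb A}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}

\title{Simultaneous modifications and logarithmic vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

Take a flat family $f:X\to S$ of normal varieties and replace each fiber
by its log canonical modification, or by its canonical modification
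(\ref{mod.defn}). The new fibers usually do not form a flat family.
Two questions arise. Is there a universal base change $T\to S$ after which
they do? If $T$ has nilpotents, is the new family determined by
$X_T:=X\times_ST$? Both come up when one tries to put a scheme
structure on an equisingular stratum.

For surfaces the theory goes back to the 1970s. Artin \cite{artin} proved that
simultaneous resolutions are parametrized by an algebraic space over $S$.
Wahl \cite{wahl-van, wahl-es} showed that a deformation of the minimal good
resolution, to which all exceptional curves lift, is determined by the
deformation that it blows down to. For rational singularities,
Wahl conjectured \cite{wahl-sim} and Lipman proved \cite{lipman}
the same for all deformations of the canonical modification.

In higher dimensions, Koll\'ar \cite[Thm.10]{k-hilb} gave a numerical
criterion for the existence of a simultaneous canonical modification,
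extending \cite[Sec.2]{ksb}. Stratifications attached to a
resolution algorithm are constructed in \cite{env}. These are results about
reduced bases. A universal base change is known for
normalization \cite{k-norm}, but I know of no earlier answer to the two
questions for modifications in dimension $\geq 3$.
We answer them in every dimension, for schemes of finite type over $\cc$.

\begin{thm}\label{main.thm}
Let $f:X\to S$ be a flat, projective morphism whose geometric fibers are
normal varieties that have log canonical modifications.

Then there is a monomorphism of finite type $S^{es}\to S$, bijective on
closed points, such that $X_T\to T$ has an equisingular log canonical
modification (\ref{sim.defn}) iff $T\to S$ factors through $S^{es}$.
This modification is unique, whether or not $T$ is reduced.
\end{thm}

The assumption holds if the geometric fibers are normal and $\q$-Gorenstein.
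Equisingularity is a condition in codimension 2 on the fibers: logarithmic
vector fields are required to lift. I do not know how far it can be weakened.
It is not claimed that $S^{es}\to S$ is a locally closed decomposition.

The heart of the proof is the following counterpart of Wahl's vanishing theorem
for surfaces \cite{wahl-van}. It needs no assumption on the singularities of
$X$ beyond normality.

\begin{thm}\label{van.intro.thm}
Let $p:Y\to X$ be a projective, birational morphism of normal varieties with
reduced exceptional divisor $E$. If $(Y,E)$ is log canonical and $K_Y+E$ is
$p$-nef, then
$$
H^1_E\bigl(Y,\Theta_Y(-\log E)\bigr)=0.
$$
\end{thm}

Canonical modifications are treated in the last section.
They also have a universal base change (\ref{can.thm}), but it need not be a
monomorphism. The theorem of Lipman fails for rational 3-fold singularities
(\ref{3fold.exmp}), and numerical criteria over seminormal bases do not extend to
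reduced bases (\ref{cusp.exmp}).

\section{Vector Fields with Exceptional Poles}

We use the terminology of \cite{km, k-sing} and write lc for log canonical.

\begin{defn}\label{mod.defn}
Let $p:Y\to X$ be a projective, birational morphism of normal varieties.
Its {\it exceptional divisor} $E$ is the reduced sum of the prime divisors
contracted by $p$. We call $p$
\begin{enumerate}
\item a {\it log minimal model} if $(Y,E)$ is lc and $K_Y+E$ is $p$-nef,
\item the {\it lc modification} if $(Y,E)$ is lc and $K_Y+E$ is $p$-ample,
\item the {\it canonical modification} if $Y$ is canonical and $K_Y$ is $p$-ample.
\end{enumerate}
The last two are unique \cite[Sec.1.4]{k-sing}. The canonical modification always
exists \cite{bchm}, and the lc modification exists if $K_X$ is $\q$-Cartier
\cite{ox}.

Let $\Theta=\Theta_Y(-\log E)$ be the sheaf of derivations of $\o_Y$ that
preserve the ideal of $E$. It is reflexive. For a reflexive sheaf $\sF$, let
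$\sF(*E)$ be the sheaf of its rational sections with poles only along $E$.
\end{defn}

\begin{say}[Points of codimension 2]\label{charts.say}
Let $(Y,E)$ be lc, with $E$ reduced and $\dim Y=n$. Let $y\in E$ be a point of
codimension 2 in $Y$. By the classification of lc surface pairs
\cite[4.15]{km}, $Y$ is log terminal at $y$. Hence it has a quotient singularity
there \cite[9.3]{gkkp}. On the smooth cover the preimage of $E$ is reduced and
lc, so it has normal crossings at the points over $y$.
Thus, \'etale locally at $y$,
$$
(Y,E)\cong (\a^n,B)/\Gamma,\quad\mbox{where}\quad B=(v=0)
\quad\mbox{or}\quad B=(uv=0).
$$
Here $\Gamma$ is a finite group acting linearly on the first two coordinates
$u,v$, freely outside $(u=v=0)$, and $y$ is the image of the generic point of
$(u=v=0)$. We call this a {\it chart} at $y$.

Let $F$ be a component of $E$ with normalization $\bar F$. By adjunction
\cite[Sec.4.1]{k-sing},
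$$
(K_Y+E)|_{\bar F}=K_{\bar F}+\Delta
$$
and $(\bar F,\Delta)$ is lc. Given a prime divisor $D\subset \bar F$, take a chart
in which $(v=0)$ maps to $\bar F$ and $(u=v=0)$ maps to $D$, with ramification
index $r$. By the Hurwitz formula, the coefficient of $D$ in $\Delta$ is
$$
\Delta_D=1-\tfrac1r \ \mbox{ if } B=(v=0),
\qquad \Delta_D=1 \ \mbox{ if } B=(uv=0).
\eqno{(\ref{charts.say}.1)}
$$
\end{say}

The local cohomology sheaves of $\Theta$ along $E$ are $0$ in degree 0 and
$\Theta(*E)/\Theta$ in degree 1. So (\ref{van.intro.thm}) is the case
$Z=\emptyset$, $\sF=\Theta$ of the next result.

\begin{thm}\label{van.thm}
Let $p:Y\to X$ be a log minimal model with exceptional divisor $E$, and
$Z\subset Y$ a closed subset of codimension $\geq 3$. Then
$$
H^0\bigl(Y\setminus Z,\ \sF(*E)/\sF\bigr)=0
\quad\mbox{for $\sF=\o_Y$ and for $\sF=\Theta$.}
$$
\end{thm}

Proof. We may assume that $X$ is affine. Let $\sigma$ be a nonzero section.
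Near any point of $Y\setminus Z$ it is represented by a rational section $\xi$ of
$\sF$. For a component $F\subset E$, the pole order $m_F\geq 0$ of $\xi$ along
$F$ depends only on $\sigma$. Since $\sF$ is reflexive, $P:=\sum m_FF$ is nonzero.
By (\ref{charts.say}), $P$ is $\q$-Cartier outside a set of codimension $\geq 3$,
which we add to $Z$. Hence $P$ restricts to a $\q$-divisor class on every $\bar F$.

First we choose a component $F$. Fix a very ample divisor $A$ on $Y$.
Let $G$ be the geometric generic fiber of the Stein factorization of
$\bar F\to p(F)$. It is normal, projective and of positive dimension.
For a divisor on $\bar F$, let $\deg$ denote its intersection number with
$A^{\dim G-1}$ on $G$.

Let $d$ be the largest dimension of $p(F)$ for $F\subset P$. Intersect the
preimages of $d$ general hyperplane sections of $X$ and $n-2-d$ general members of
$|A|$. We get a normal surface $\Sigma$ that is disjoint from $Z$ and generically
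finite over its image in $X$. The divisor $P|_{\Sigma}$ is nonzero and is supported
on complete curves contracted by $p$. Therefore
$(P|_\Sigma)^2<0$ \cite[3.40]{km}. This number is a positive linear combination of
the $\deg(P|_{\bar F})$, taken over those $F\subset P$ with $\dim p(F)=d$.
So we can fix a component $F\subset P$ with $\deg(P|_{\bar F})<0$.

Next we look at the leading term of $\sigma$ along $F$.
Choose a rational function $t$ on $Y$ with $\ord_Ft=m_F$, and set
$$
L:=\bigl(\ddiv(t)-P\bigr)|_{\bar F}.
$$
This is a $\q$-divisor with $\deg L>0$. A principal divisor has degree 0, hence
$$
\mbox{there is no $g\in\cc(F)^*$ such that $\ddiv(g)\geq L$.}
\eqno{(\ref{van.thm}.1)}
$$
Since $m_F\geq 1$, the restriction $\rho:=(t\xi)|_F$ is a nonzero element of
$\sF\otimes\cc(F)$ that does not depend on the representative $\xi$.

Let $D\subset \bar F$ be a prime divisor and take a chart as in
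(\ref{charts.say}). Its image in $Y$ has codimension 2, so it is not contained in $Z$.
The chart is \'etale over $Y$ in codimension 1, so on it we can write
$$
t\xi=\psi\,\xi',
$$
where $\psi$ is an equation of the pull-back of $\ddiv(t)-P$ and $\xi'$ is a regular
function, resp.\ a regular vector field tangent to $B$. The restriction of $\psi$
to $(v=0)$ has order $rL_D$ along $(u=v=0)$.

If $\sF=\o_Y$, this gives $\ddiv(\rho)\geq L$, contrary to (\ref{van.thm}.1).
So let $\sF=\Theta$. Then $\rho$ induces a rational vector field $\theta$ on $F$.
If $\theta=0$, then $\rho=g\cdot v\partial_v$, where $g\in\cc(F)^*$ does not depend on the
equation $v$ of $F$. As $v\partial_v$ is part of a basis of the logarithmic vector
fields on the chart, we get $\ddiv(g)\geq L$, which is again impossible.

Thus $\theta\neq 0$. Let $w$ be a local parameter of $\o_{\bar F,D}$. On $(v=0)$ it
is a unit times $u^r$. The function $\xi'(w)|_{(v=0)}$ is divisible by $u^{r-1}$, and
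by $u^r$ if $B=(uv=0)$. Together with (\ref{charts.say}.1) this gives
$$
\ord_D\theta(h)\geq L_D\ \mbox{ for all } h\in\o_{\bar F,D},
\qquad \ord_D\theta(w)\geq L_D+\Delta_D.
\eqno{(\ref{van.thm}.2)}
$$
A regular function $h$ on $X$ pulls back to a regular function on $\bar F$. By
(\ref{van.thm}.1--2) we must have $\theta(h)=0$. So $\theta$ kills the function field
of $p(F)$ and defines a nonzero rational vector field on $G$. The inequalities
(\ref{van.thm}.2) hold on $G$ too, since extending the ground field does not change
local parameters. The pair $(G,\Delta|_G)$ is lc and $K_G+\Delta|_G$ is nef.
Now (\ref{leaf.lem}) gives $\deg L\leq 0$, a contradiction. \qed

\medskip

The following is a rank 1 form of the orbifold semipositivity theorem of
Campana and P\u{a}un \cite{cp}. We derive it from the theorem of Miyaoka
\cite{miyaoka} and Bogomolov--McQuillan \cite{bm} on positive foliations.

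\begin{lem}\label{leaf.lem}
Let $(G,\Delta)$ be a projective lc pair over a field $k$ isomorphic to $\cc$,
with $K_G+\Delta$ nef. Let $\theta\neq 0$ be a rational vector field and $L$ a
$\q$-divisor on $G$, such that the inequalities (\ref{van.thm}.2) hold along every prime
divisor $D\subset G$. Then $(L\cdot A^{\dim G-1})\leq 0$ for every ample $A$.
\end{lem}

Proof. Assume the contrary. Along $D$ write $\theta=w^{\mu_D}\theta_D$, where
$\theta_D$ is regular and not divisible by $w$. Then $\mu_D\geq L_D$. The tangent
sheaf of the foliation defined by $\theta$ is $\o_G(\sum\mu_DD)$, so it has positive
degree on a general complete intersection curve $C$. The curve $C$ lies in the smooth
locus of $G$ and of the foliation. Under these conditions the leaf through a
general point of $C$ is a rational curve \cite[Thm.1]{kst}.
Hence $\kappa:=\ker\theta\subset k(G)$ is the function field of the base of a
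rational fibration whose geometric generic fiber is $\Lambda\cong\p^1$.

Choose a resolution $G'\to G$ on which the fibration is a morphism, and write the
pull-back of $K_G+\Delta$ as $K_{G'}+\Delta'$. Then
$\Delta'|_\Lambda=\sum\delta_iQ_i$ with distinct points $Q_i$. Here $\delta_i\leq 1$ since
the pair is lc, and $\sum\delta_i\geq 2$ since $K_G+\Delta$ is nef. Discard the
points with $\delta_i\leq 0$. The polytope $\{0\leq a_i\leq 1,\ \sum a_i=2\}$ has
vertices $e_i+e_j$. So there are rational numbers $\lambda_{ij}\geq 0$ such that
$$
\textstyle\sum_{i<j}\lambda_{ij}=1\quad\mbox{and}\quad
\sum_{i<j}\lambda_{ij}(Q_i+Q_j)\leq\sum_i\delta_iQ_i.
\eqno{(\ref{leaf.lem}.1)}
$$
Let $\phi_{ij}$ be a function on $\Lambda$ with divisor $Q_i-Q_j$. These points and
functions are defined over a finite extension $\kappa'$ of $\kappa$. Let
$\tau:G''\to G$ be the normalization of $G$ in $k(G)\otimes_\kappa\kappa'$. Set
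$$
g_{ij}:=\theta(\phi_{ij})/\phi_{ij}\in k(G'')^*.
$$
We claim that $\sum\lambda_{ij}\ddiv(g_{ij})\geq\tau^*L$. Let $D''\subset G''$ be a
prime divisor lying over $D$.

Suppose that some $\psi\in\kappa$ has nonzero order along $D$. From
$\theta_D(\psi)=0$ we see that $w$ divides $\theta_D(w)$. Thus $\theta_D$ is logarithmic
along $D$, and so along $D''$. Then $\theta_D(\phi_{ij})/\phi_{ij}$ is regular along
$D''$, which proves the claim there.

Otherwise $D''$ is a closed point of the generic fiber over $\kappa'$. Then $\tau$ is
unramified along $D''$ and $\theta_D$ is a unit times $d/dw$. Hence
$\mu_D=\ord_D\theta(w)\geq L_D+\Delta_D$. It follows that
$\ord_{D''}g_{ij}\geq L_D+\Delta_D$ unless $D''$ is $Q_i$ or $Q_j$, in which case
$\ord_{D''}g_{ij}\geq L_D+\Delta_D-1$. If $D''=Q_i$ then $\Delta_D=\delta_i$.
So the claim follows from (\ref{leaf.lem}.1).

Intersecting the claim with $(\tau^*A)^{\dim G-1}$ gives
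$0\geq (L\cdot A^{\dim G-1})$, against our assumption. \qed

\section{Simultaneous log canonical modification}

\begin{defn}\label{sim.defn}
Let $X\to T$ be a flat morphism whose fibers are normal varieties of dimension $n$.
Consider a proper morphism $p:Y\to X$ and a closed subscheme $E\subset Y$, with $Y$
and $E$ flat over $T$. We say that $p$ is an {\it equisingular lc modification} if the
following hold.
\begin{enumerate}
\item For each closed point $t\in T$, the map $p_t:Y_t\to X_t$ is the lc modification
and $E_t$ is its exceptional divisor.
\item Let $j:Y^\circ\to Y$ be the locus where $Y\to T$ is smooth. For each $i\geq 1$, the sheaf
$\omega^{[i]}(iE):=j_*\bigl(\omega_{Y^\circ/T}^{i}(iE)\bigr)$ is coherent and flat over $T$, with $S_2$ fibers.
\item For each local Artinian $T'\to T$ with closed point $t$, the restriction map
$$
\Theta_{Y_{T'}/T'}(-\log E_{T'})\to\Theta_{Y_t}(-\log E_t)
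$$
is surjective at all points of codimension $\leq 2$ in $Y_t$.
\end{enumerate}
In (3) the left side is the sheaf of $\o_{T'}$-linear derivations that preserve the ideal of $E_{T'}$.
Condition (2) is the usual one in the moduli theory of stable pairs.
Both (2) and (3) are vacuous when $T=\spec\cc$, and all three are preserved by base change.

We say that $p$ is a {\it simultaneous canonical modification} if each $p_t$ is the
canonical modification and (2) holds with $E=\emptyset$.

In either case $p$ is an isomorphism over an open set that is dense in every fiber.
So $Y$ has no automorphisms over $X$ besides the identity.
\end{defn}

We begin by explaining what (\ref{sim.defn}.3) means along $E$. In the next two
statements $R$ is a local Artinian $\cc$-algebra with residue field $\cc$.
We use the following fact repeatedly. An automorphism of the trivial
deformation of an affine pair, equal to the identity on the closed fiber, is
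the exponential of a nilpotent logarithmic derivation. In particular, it lifts along any
surjection of such algebras.

\begin{lem}\label{triv.lem}
Let $(Y,E)$ be an lc pair with $E$ reduced, and $(Y_R,E_R)$ a flat deformation of it.
Let $y\in E$ be a point of codimension $\leq 2$ in $Y$. If every element of $\Theta_y$ lifts to
$\Theta_{Y_R/R}(-\log E_R)$, then the deformation is trivial in a Zariski neighborhood of $y$.
\end{lem}

Proof. In codimension 1 both $Y$ and $E$ are smooth, so assume that $y$ has codimension 2.
Let $\epsilon\in R$ be a nonzero element killed by the maximal ideal. By induction on the
length, we have a trivialization over $R/(\epsilon)$.

Let $U$ be the punctured spectrum of $\o_{Y,y}$. The sheaves $\o_{Y_R}$ and $I_{E_R}$ are
successive extensions of the reflexive sheaves $\o_Y$ and $I_E$. So near $y$ they are
determined by their restrictions to $U$. On $U$ the deformation is locally trivial. It is
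given by gluing maps $1+\epsilon c_{\alpha\beta}$, for a class $c\in H^1(U,\Theta)$, and we need to
show that $c=0$. If $\xi\in\Theta_y$ lifts, then comparing the lift on the overlaps gives
$[\xi,c]=0$ in $H^1(U,\Theta)$.

The assumption is preserved by \'etale base change, and $c=0$ can be checked after it.
So we may use a chart (\ref{charts.say}) and take $\xi=u\partial_u+v\partial_v$.
Then $H^1(U,\Theta)$ embeds into the corresponding group of the smooth cover.
Over the function field of $(u=v=0)$, the latter has a basis consisting of the classes
$u^{-a}v^{-b}\partial$ with $a,b\geq 1$. Here $\partial$ runs through $v\partial_v$, one of $\partial_u$ and
$u\partial_u$, and the remaining coordinate vector fields. These classes are eigenvectors of
$[\xi,-]$ with negative eigenvalues. Hence $c=0$. \qed

\begin{prop}\label{uniq.prop}
Let $p:Y\to X$ be a log minimal model with exceptional divisor $E$, and $X_R$ a flat
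deformation of $X$. Up to isomorphism over $X_R$, there is at most one flat deformation
$(Y_R,E_R)\to X_R$ of $p$ that is locally trivial at all points of $E$ of codimension $\leq 2$ in $Y$.
\end{prop}

Proof. Let $(Y_R,E_R)$ and $(Y'_R,E'_R)$ be two of them. Their structure sheaves live on the
topological space of $Y$. By flatness, both embed into the constant sheaf ${\mathcal K}$ given by the
generic stalk of $\o_{X_R}$. We prove that the two subsheaves are equal, and so are the two ideals.
Choose $\epsilon$ as above. By induction, equality holds modulo $\epsilon$.

Let $V\subset Y$ be an affine open set on which both deformations are trivial. There is an
isomorphism of pairs $\tau_V:\o_{Y_R}(V)\to\o_{Y'_R}(V)$ that is the identity on the closed fiber.
Since automorphisms lift, we can arrange that $\tau_V$ is the identity modulo $\epsilon$. It extends to an
automorphism $1+\epsilon\xi_V$ of ${\mathcal K}$, where $\xi_V$ is a rational vector field on $Y$.

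Where $p$ is an isomorphism, both sheaves equal $\o_{X_R}$ and so $\xi_V$ is regular.
This covers $V\setminus E$ up to codimension 2, hence $\xi_V\in\Theta(*E)$.
On an overlap, $\tau_V^{-1}\tau_{V'}$ is an automorphism of the pair $(Y_R,E_R)$. Hence
$\xi_V-\xi_{V'}\in\Theta$. The sets $V$ and $Y\setminus E$ cover $Y$ outside a closed subset $Z$ of
codimension $\geq 3$. So the $\xi_V$ define a section of $\Theta(*E)/\Theta$ over $Y\setminus Z$,
which is zero by (\ref{van.thm}).

Thus $\xi_V\in\Theta$, and $1+\epsilon\xi_V$ maps $\o_{Y_R}(V)$ and $I_{E_R}(V)$ onto themselves.
This proves the required equalities on each $V$, hence outside a subset of codimension 2 in $Y$.
As in (\ref{triv.lem}), they then hold everywhere. \qed

\medskip

The next lemma shows that no new exceptional divisors appear in nearby fibers.

\begin{lem}\label{open.lem}
Let $0\in T$ be a smooth curve and $X\to T$ a flat, projective family of normal varieties.
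Let $p:Y\to X$ be projective and $E\subset Y$ closed, with $Y$ and $E$ flat over $T$.
Assume that the $Y_t$ are normal varieties, the $p_t$ are birational and the $E_t$ are reduced divisors.
If (\ref{sim.defn}.3) holds and $p_0$ is the lc modification with exceptional divisor $E_0$, then $E_t$ is the
exceptional divisor of $p_t$ for general $t$.
\end{lem}

Proof. It is enough to show that $E$ is the exceptional divisor of $p$. Let $F\subset Y$ be a prime divisor
that dominates $T$. Then $p(F)$ is irreducible and its fiber over $0$ has pure dimension $\dim p(F)-1$.
Hence $F$ is $p$-exceptional iff $F\cap Y_0\subset E_0$ as sets. In particular, the components of $E$ are
exceptional. Conversely, let $F$ be exceptional. It dominates $T$, and we have to prove that $F\subset E$.

Let $s$ be a parameter at $0$ and $Y_m\subset Y$ the subscheme $(s^{m+1}=0)$. Let $y\in E_0$ have codimension 2 in $Y_0$.
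By (\ref{triv.lem}) each $(Y_m,E\cap Y_m)$ is trivial near $y$. Since automorphisms lift, the
$s$-adic completion of $\o_{Y,y}$ is isomorphic to $\o_{Y_0,y}[[s]]$. Up to an \'etale extension, this is the
quotient of a regular ring by a finite group. Thus $F$ is $\q$-Cartier at $y$.
Only finitely many such $y$ are singular on $Y_0$. So some multiple $D=NF$ is Cartier at every point of
codimension $\leq 2$ of $Y_0$. Set $D_m:=D|_{Y_m}$.

The divisor $D_0$ is supported on $E_0$, so logarithmic derivations preserve its ideal. Therefore
its constant extensions in the local trivializations glue to a Cartier divisor $D'_m$ on $Y_m$, defined
outside a subset of codimension $\geq 3$. We show by induction that $D_m=D'_m$ outside such a subset.
If $D_{m-1}=D'_{m-1}$, then the ratio of suitable local equations of $D_m$ and $D'_m$ is $1+s^m\chi$.
Here $\chi$ is a rational function on $Y_0$ with poles along $E_0$, well defined modulo $\o_{Y_0}$.
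By (\ref{van.thm}), $\chi$ is regular. So $D_m=D'_m$.

Let $\eta$ be a generic point of $D_0$, with multiplicity $a>0$. At $\eta$ we have $D'_m=aE|_{Y_m}$.
Thus the ideals of $D$ and of $aE$ in $\o_{Y,\eta}$ agree modulo every power of $s$. By Krull's theorem they
are equal, hence $F\subset E$. \qed

\begin{lem}\label{flat.lem}
Let $Y\to H$ be flat and projective of pure relative dimension $n$, and $E\subset Y$ a closed subscheme, flat over $H$.
There is a monomorphism of finite type $H'\to H$ such that $(Y_T,E_T)$ satisfies (\ref{sim.defn}.3) iff
$T\to H$ factors through $H'$.
\end{lem}

Proof. We may assume that $Y\subset\p^r_H$. Choose vector bundles ${\mathcal A}$ and ${\mathcal B}$ on $\p^r_H$ that surject
onto the ideals of $Y$ and of $E$. Then $\Theta_{Y/H}(-\log E)$ is the kernel of the map
$$
\phi:\Theta_{\p^r_H/H}|_Y\to{\mathcal A}^*|_Y\oplus{\mathcal B}^*|_E.
$$
This is a map between $H$-flat sheaves, and the description stays valid after any base change.
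Over a local Artinian ring $R$, the cokernel of $\ker\phi_R\to\ker\phi_{\cc}$ is $\Tor_1^R(\coker\phi_R,\cc)$.
By the local criterion of flatness, (\ref{sim.defn}.3) thus holds over $T$ iff $(\coker\phi)_T$ is $T$-flat at all
points of codimension $\leq 2$ of the closed fibers. Equivalently, its non-flat locus has fibers of
dimension $<n-2$. For a coherent sheaf with proper support, this condition is represented by a monomorphism of
finite type, by Raynaud and Gruson \cite[I.4.3.1]{rg}. \qed

\begin{say}[Proof of (\ref{main.thm})]\label{main.pf}
The lc modification of a geometric generic fiber is unique, so it descends to the generic point.
After spreading it out, together with a log resolution, we get the lc modifications of the fibers over a dense open set.
By Noetherian induction, the lc modifications $(Y_s,E_s)$ of all closed fibers form a bounded family.
Fix an $f$-ample line bundle $\o_X(1)$. There are $m,r>0$ such that every
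$$
L_s:=\o_{Y_s}\bigl(m(K_{Y_s}+E_s)\bigr)\otimes p_s^*\o_X(r)
$$
is a very ample line bundle without higher cohomology.

Let $(Y,E)\to X_T$ be an equisingular lc modification and $g:Y\to T$ the projection. By (\ref{sim.defn}.2),
$L:=\omega^{[m]}(mE)\otimes p^*\o_X(r)$ is a line bundle that restricts to the $L_s$. So $g_*L$ is locally free
and commutes with base change. A {\it frame} is an isomorphism $\p(g_*L)\cong\p^N_T$. It gives embeddings
$E\subset Y\subset\p^N\times X_T$. Only finitely many values of $N$ and finitely many Hilbert polynomials occur.

We cut out the framed modifications from the corresponding flag Hilbert schemes over $S$ by
imposing the following conditions in turn.
\begin{enumerate}
\item $Y_t$ is a normal variety, $E_t$ is a reduced divisor and $p_t$ is birational. These are open conditions.
\item (\ref{sim.defn}.2) holds for $i\leq m$, and $\omega^{[m]}(mE)$ is invertible.
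The first part asks that certain coherent sheaves have flat families of $S_2$-hulls. It is represented by a
locally closed decomposition \cite[Thm.21]{k-hull}. The second part is open.
Together they imply (\ref{sim.defn}.2) for all $i$.
\item $\o_{\p^N}(1)|_Y$ and $L$ differ by a line bundle from the base. This is closed, by the seesaw theorem.
\item $L_t$ has no higher cohomology and $Y_t\subset\p^N$ is given by the complete linear system $|L_t|$. This is open.
\item $(Y_t,E_t)$ is lc. This is open, by inversion of adjunction \cite{kawakita}.
\item (\ref{sim.defn}.3) holds. This is represented by a monomorphism (\ref{flat.lem}).
\item $E_t$ is the exceptional divisor of $p_t$.
\end{enumerate}
By (3), $K_{Y_t}+E_t$ is $p_t$-ample. So the points that satisfy (7) correspond to lc modifications.
They form a constructible set, which is open by (\ref{open.lem}).

We obtain a scheme $H$, of finite type over $S$, that represents the framed modifications.
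Changing the frame gives an action of ${\rm PGL}_{N+1}$, which is free since the modifications have no automorphisms.
The quotient $S^{es}$ is an algebraic space of finite type over $S$, and it represents the functor of
equisingular lc modifications.

Each closed fiber has exactly one lc modification, so $S^{es}\to S$ is bijective on closed points.
By (\ref{triv.lem}) and (\ref{uniq.prop}), a map from a local Artinian scheme to $S$ has at most one lifting to
$S^{es}$. Thus $S^{es}\to S$ is unramified. Its diagonal is then an open embedding that contains every closed point,
so it is an isomorphism. Therefore $S^{es}\to S$ is a monomorphism. Being separated and quasi-finite over a scheme,
$S^{es}$ is a scheme \cite[II.6.16]{knutson}. \qed
\end{say}

\section{Other Applications}

A monomorphism lets one pass from curves to arbitrary reduced bases. This argument was used for normalization in
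\cite[Sec.3]{k-norm}.

\begin{cor}\label{curve.cor}
In (\ref{main.thm}) assume that $S$ is reduced, and that $X_C\to C$ has an equisingular lc modification for every
morphism $C\to S$ from a smooth curve. Then $X\to S$ has one.
\end{cor}

Proof. Every $C\to S$ lifts to $S^{es}$, so $S^{es}\to S$ is proper by the valuative criterion.
Hence it is a surjective closed embedding, and $S$ is reduced. \qed

\begin{cor}\label{t1.cor}
Let $X$ be a normal, affine, $\q$-Gorenstein variety with a single singular point $x$, of depth $\geq 3$.
Let $(Y,E)$ be its lc modification. Then $H^1\bigl(Y,\Theta_Y(-\log E)\bigr)$ injects into the space $T^1_X$ of
first order deformations of $X$.
\end{cor}

Proof. If $X$ is lc, then $Y=X$ and the first group is zero. Otherwise $Y\setminus E=X\setminus\{x\}$, since
$K_Y+E-p^*K_X$ is $p$-ample and supported on $E$. By \cite{schl}, $T^1_X=H^1(X\setminus\{x\},\Theta_X)$.
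Now use (\ref{van.intro.thm}). \qed

\medskip

For canonical modifications the construction still works, but uniqueness is lost.

\begin{thm}\label{can.thm}
Let $f:X\to S$ be a flat, projective morphism whose geometric fibers are normal varieties.
\begin{enumerate}
\item The functor of simultaneous canonical modifications (\ref{sim.defn}) is represented by a separated morphism of
finite type $S^c\to S$, which is bijective on closed points.
\item In general $S^c\to S$ is not a monomorphism.
\end{enumerate}
\end{thm}

Proof. Follow (\ref{main.pf}) with $E=\emptyset$. Omit (\ref{main.pf}.6--7), and replace (\ref{main.pf}.5) by
the condition that $Y_t$ be canonical. By Kawamata's theorem \cite{kawamata}, if a fiber of a flat family over a
smooth curve is canonical, then so are the total space near that fiber and the nearby fibers. Hence this condition is
open. We get an algebraic space $S^c$, of finite type over $S$ and with the same closed points.

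Let $C\to S$ be a map from a smooth curve and $Y\to X_C$ a simultaneous canonical modification. By the same theorem $Y$ is
canonical, and $K_Y$ is ample over $X_C$. So $Y$ is the canonical modification of $X_C$, and is therefore unique.
This shows that $S^c\to S$ is separated. Being quasi-finite as well, $S^c$ is a scheme.
The second claim follows from either of the examples below. \qed

\begin{exmp}\label{cusp.exmp}
We show that (\ref{curve.cor}) fails for canonical modifications. Set
\begin{align*}
F_s&:=(x-s)^5+5s(x-s)^4+y^5\\
&\phantom{:}=x^5-10s^2x^3+20s^3x^2-15s^4x+4s^5+y^5.
\end{align*}
The coefficients lie in $\cc[s^2,s^3]$. So the double covers of $\p^2$ branched along $(F_s=0)$ and the line at
infinity form a flat family $X\to S:=\spec\cc[s^2,s^3]$. The fiber $X_s$ is singular over $(s,0)$, and its other
singularities are five nodes at infinity.

Pull back to the normalization $\a^1_s\to S$. Blow up the section $(x-s=y=0)$ of the plane, with exceptional
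divisor $E'$. Let $Y$ be the double cover branched along the total transform of the branch curve minus $4E'$.
In the two standard charts, $Y$ is given by
$$
z^2=u(1+a^5)+5s\quad\mbox{and}\quad z^2=u(a^5+1)+5sa^4.
$$
Along $(u=0)$, the fiber $Y_s$ is smooth for $s\neq 0$ and has five nodes for $s=0$. Over $X_s$, the class
$K_{Y_s}$ is the pull-back of $E'-2E'=-E'$, so it is relatively ample. Thus $Y$ is a simultaneous canonical
modification over $\a^1$. Every map from a smooth curve to $S$ lifts to $\a^1$, so the pull-back of $X$ to any smooth
curve has one too.

Over $T:=\spec\cc[s]/(s^2)$ the family $X_T$ is trivial, but $Y_T$ is not the trivial modification. Indeed,
$$
\frac{y}{x-s}=\frac yx+s\,\frac{y}{x^2}
$$
is regular at the generic point of the exceptional curve of $Y_T$, while $y/x^2$ has a pole along that curve on $Y_0$.
So $X_T$ has two different simultaneous canonical modifications.

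Suppose that there were one over $S$. Since $S^c\to S$ is separated and bijective, its pull-back to $\a^1$ would be $Y$.
But $T\to S$ is constant, so $Y_T$ would be trivial. Hence there is none over $S$, although all numerical invariants of the
$Y_s$ are constant. The seminormality of the base is therefore needed in criteria such as \cite[Thm.10]{k-hilb}.
\end{exmp}

The surface singularity above is not rational, in accordance with \cite{lipman}. In dimension 3 rationality does not help.

\begin{exmp}\label{3fold.exmp}
Let $h:=x(x^6+y^6+w^6)$ and $\tilde X:=(z^2=h)\subset\a^4$. The involution
$$
\iota:(x,y,w,z)\mapsto(x,-y,-w,-z)
$$
fixes only the origin of $\tilde X$. We claim that $X:=\tilde X/\iota$ has rational singularities, and that its trivial
deformation over $\cc[\epsilon]/(\epsilon^2)$ has two different simultaneous canonical modifications.

Let $E'\cong\p^2$ be the exceptional divisor of $B_0\a^3$. Let $\tilde Y\to B_0\a^3$ be the double cover branched along $E'$
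and the birational transform of $(h=0)$. The branch divisor has simple normal crossings, so $\tilde Y$ is Gorenstein and canonical.
Over $\tilde X$, the class $K_{\tilde Y}$ is the pull-back of $2E'-3E'=-E'$, hence relatively ample.

The fixed points of $\iota$ on $\tilde Y$ lie over the point $(1:0:0)\in E'$ and over the line $(x=0)\subset E'$.
Over the point, $Y:=\tilde Y/\iota$ has the terminal singularity $\frac12(1,1,1)$. Along the line use the chart
$y=u$, $x=ua$, $w=ub$, $z=u^3z'$, and the symmetric one. Here
$$
\tilde Y=\bigl(z'^2=ua(a^6+1+b^6)\bigr)\quad\mbox{and}\quad \iota(u,a,b,z')=(-u,-a,b,z').
$$
The generator $du\wedge da\wedge db/z'$ of $\omega_{\tilde Y}$ is invariant. So $Y$ is Gorenstein there, with rational
singularities, and hence canonical. As $\iota$ fixes no divisor, $K_Y$ is ample over $X$. Thus $Y\to X$ is the canonical modification.

The direct image of $\o_{\tilde Y}$ on $B_0\a^3$ is $\o\oplus z\cdot\o(3E')$. Its only higher cohomology is
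$H^2(\p^2,\o(-3))$, spanned by the class of $z/(xyw)$, and $\iota$ acts on this by $-1$. So $\o_Y$ has no higher
cohomology and $X$ has rational singularities.

Now set $x':=x-\epsilon$. In the coordinates $x',y,w,z$, the trivial deformation of $\tilde X$ is
$$
z^2=h(x',y,w)+\epsilon\,h_x(x',y,w),
$$
where $h_x=\partial h/\partial x$ has degree 6. Blow up $(x'=y=w=0)$ and take the double cover branched along the total transform
minus $6E'$. This is a flat, $\iota$-equivariant deformation $\tilde Y_\epsilon$ of $\tilde Y$. Its quotient $Y_\epsilon$ satisfies
(\ref{sim.defn}.2), since $\omega^{[i]}$ is the invariant part of the direct image of $\omega_{\tilde Y_\epsilon}^i$.
So $Y_\epsilon$ is a simultaneous canonical modification of the trivial deformation of $X$. The invariant function
$$
\Bigl(\frac{y}{x'}\Bigr)^2=\frac{y^2}{x^2}+2\epsilon\,\frac{y^2}{x^3}
$$
is regular at the generic point of its exceptional divisor, while $y^2/x^3$ has a pole there on $Y$.
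Hence $Y_\epsilon$ differs from the trivial modification.

As a deformation of $Y$ it is also nontrivial, since it smooths the $A_1$-singularities over the general point of the sextic
curve $(x^6+y^6+w^6=0)\subset E'$. So the blowing down map from deformations of $Y$ to deformations of $X$ is not injective on
tangent spaces. Finally, the two modifications agree away from the origin, so they extend to any normal, projective
compactification of $X$.
\end{exmp}

\end{document}
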